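\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\title{Periods of cusp forms twisted by Legendre symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\G{{\Gamma}}
\def\m{{\mathfrak m}}
\def\ee{{\varepsilon}}
\def\Re{\mathrm{Re}}
\def\tr{\operatorname{tr}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\s#1#2{\langle #1 , #2 \rangle}
\def\leg#1#2{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}\noindent
We show that a cusp form of weight $k$ for the modular group is determined by the values, at any one non-central critical point, of its $L$-function twisted by the Legendre symbols modulo primes $p \lqs k^C$. The constant $C$ is absolute and effective, which answers a question of Ni at these points. At the central point we prove that the twists of prime conductor span all but $O(\sqrt k)$ dimensions of the dual space.
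\end{abstract}

\section{Introduction}
\subsection{Background}
Let $k \gqs 12$ be even and let $S_k$ denote the space of weight $k$ cusp forms
$$
f(z)=\sum_{n=1}^\infty a_f(n) q^n, \qquad q=e^{2\pi i z},
$$
for $\G=\mathrm{PSL}_2(\Z)$. Its dimension is $d=k/12+O(1)$, and we write $\mathcal B_k$ for its basis of normalized Hecke eigenforms. A primitive Dirichlet character $\chi$ gives the entire function
$$
L(f,\chi,s):=\sum_{n=1}^\infty \frac{a_f(n)\chi(n)}{n^s}
$$
and, for integers $0\lqs t \lqs k-2$, the twisted periods
$$
r_{t,\chi}(f):=t!\,(2\pi)^{-t-1} L(f,\chi,t+1).
$$
These belong to the dual space $S_k^*$, and one would like to know which collections of them span it. For trivial $\chi$ the even periods span, as do the odd ones, by the Eichler-Shimura isomorphism. Fukuhara \cite{Fu} found a basis among them, and Lam \cite{La} has now shown that any $d$ of the periods with $t<k/2-1$ form one.

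We may instead fix $t$ and vary $\chi$. The best known result in this direction concerns eigenforms and the characters $\chi_D$ of the fundamental discriminants $D$.

\begin{theorem} \cite{LR} \label{lr}
Let $f,g \in \mathcal B_k$. If there is a constant $c$ with $L(f,\chi_D,k/2)=c\,L(g,\chi_D,k/2)$ for all $D$, then $f=g$.
\end{theorem}

Munshi made this effective in \cite{Mu}. To span $S_k^*$ the twists must detect every linear combination of eigenforms, and questions of this type were raised by Ni and Xue \cite{NX}. For an odd prime $p$ put $\chi_p:=\leg{\cdot}{p}$. Ni \cite{Ni} has recently obtained spanning sets consisting of the periods $r_{t,\chi_p}$, with $t$ fixed and $p$ running over all primes in a class modulo $4$. In \cite[\S 5]{Ni} he asks for an effective number $X(k,t)$ such that the primes up to $X(k,t)$ are enough.

\subsection{Statement of main results}
Our first theorem gives a polynomial bound, uniform in the point of evaluation.

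\begin{theorem} \label{main}
There is an effectively computable absolute constant $C$ with the following property. Let $f \in S_k$ be nonzero, let $\Re(s)\gqs k/2+1$ and let $\ee=\pm 1$. Then $L(f,\chi_p,s)\neq 0$ for some prime $p \equiv \ee \bmod 4$ with $p \lqs k^C$.
\end{theorem}

The function $(p/2\pi)^s\G(s)L(f,\chi_p,s)$ is multiplied by $(-1)^{k/2}\chi_p(-1)$ under $s \to k-s$. Hence $r_{t,\chi_p}$ is a nonzero multiple of $r_{k-2-t,\chi_p}$, and Ni's question is answered at every non-central index.

\begin{cor} \label{span}
For $0\lqs t\lqs k-2$ with $t\neq k/2-1$, and for $\ee=\pm 1$, the periods $r_{t,\chi_p}$ with $p\equiv \ee \bmod 4$ and $p \lqs k^C$ span $S_k^*$.
\end{cor}

At least $d$ primes are needed, so $X(k,t)\gg k\log k$ and polynomial growth cannot be avoided. The natural approach through Linnik's theorem prescribes $\chi_p$ at each small prime, and this gives only an exponential bound. Averaging $\chi_p(m)L(f,\chi_p,s)$, in the manner of \cite{LR}, also loses too much when $s$ is far from the center, since the $m$th term is then exponentially small. In section \ref{away} we bound a second moment from below instead. The inputs are Rankin-Selberg theory and Gallagher's prime number theorem. Section \ref{apps} deduces finite spanning sets for $S_k$ made of products of Eisenstein series and of twisted Cohen kernels.

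\vskip 3mm
At the center the series $L(f,\chi_p,s)$ does not converge absolutely and this method breaks down. We know of no unconditional asymptotic formula there even for the first moment over primes. The periods $r_{k/2-1,\chi_p}$ vanish unless $p\equiv (-1)^{k/2} \bmod 4$. For the remaining primes we prove the following by a $2$-adic argument.

\begin{theorem} \label{center}
Let $\nu=5$ if $k\equiv 0 \bmod 4$ and $\nu=3$ if $k \equiv 2 \bmod 4$. The central periods $r_{k/2-1,\chi_p}$ with $p\equiv \nu \bmod 8$ span a subspace of $S_k^*$ of dimension at least $d-30\sqrt k$.
\end{theorem}

So the proportion of $S_k^*$ that they span tends to $1$. We have not been able to show that they span all of it, and Ni's question remains open at this one index. To our knowledge, no lower bound growing with $k$ was available before.

The formula of Kohnen and Zagier \cite{KZ} expresses the central values as squares of coefficients of half-integral weight. Following Ono and Skinner \cite{OS}, we view these coefficients modulo $2$ as coefficients of integral weight, to which the Chebotarev density theorem applies. The further observation is that a number known modulo $2$ has a square known modulo $4$. If the coefficients of prime index fill a coset of an ideal modulo $2$, then polarization recovers all products of two elements of that ideal. We find such a coset in section \ref{mod2}, using work of Nicolas and Serre \cite{NS1,NS2} and Bella\"iche \cite{Be1}. Theorem \ref{center} is proved in section \ref{central}.

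\section{Twists away from the center} \label{away}
All implied constants in this section are absolute and effectively computable. Put $\lambda_f(n):=a_f(n)n^{-(k-1)/2}$. For $h\in \mathcal B_k$ these numbers are real and, by Deligne's theorem, bounded by the divisor function. The letter $\ell$ denotes a prime and $\sum^\flat$ a sum over square-free positive integers.

\subsection{Coefficients of square-free index}
Rankin-Selberg theory has been used to find a nonzero coefficient of square-free index in \cite{AD}, for example. We also need a lower bound for its size.

\begin{lemma} \label{sqfree}
There is an effective absolute constant $c_1$ such that, for any complex numbers $\beta_h$, some square-free $m\lqs k^{c_1}$ satisfies
$$
\Bigl|\sum_{h\in \mathcal B_k} \beta_h \lambda_h(m)\Bigr|^2 \gg \frac 1k \sum_{h \in \mathcal B_k} |\beta_h|^2 .
$$
\end{lemma}
\begin{proof}
For $h,h'\in \mathcal B_k$ write
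$$
\sideset{}{^\flat}\sum_m \frac{\lambda_h(m)\lambda_{h'}(m)}{m^z}=L(z,h\times h')\,H_{h,h'}(z),
$$
where $L(z,h\times h')$ is the Rankin-Selberg $L$-function of degree $4$, with center $1/2$. By Deligne's theorem the Euler factors of $H_{h,h'}$ are $1+O(\ell^{-2\Re(z)})$, so $H_{h,h'}$ is holomorphic and $O(1)$ for $\Re(z)\gqs 3/4$. Each factor of $H_{h,h}(1)$ is at least $(1-1/\ell)^4$, so also $H_{h,h}(1)\gg 1$.

The function $L(z,h\times h')$ is entire for $h\neq h'$. For $h=h'$ its only pole is a simple one at $z=1$, with residue $L(1,\mathrm{sym}^2 h)\gg 1/\log k$; see the appendix to \cite{HL} and \cite[\S 5.12]{IK}. The convexity bound \cite[\S 5.2]{IK} gives $L(3/4+iy,h\times h')\ll k(1+|y|)$.

Fix a nonzero smooth function $\phi$ supported in $[1/2,1]$ with $0\lqs \phi\lqs 1$. Apply Mellin inversion and move the contour to $\Re(z)=3/4$. Since $(\sum|\beta_h|)^2\lqs k\sum|\beta_h|^2$, we obtain
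$$
\sideset{}{^\flat}\sum_m \phi(m/M)\Bigl|\sum_h \beta_h\lambda_h(m)\Bigr|^2 \gqs \Bigl(\frac{cM}{k}-O\bigl(k^2M^{3/4}\bigr)\Bigr)\sum_h|\beta_h|^2
$$
for an absolute $c>0$. With $M=k^{c_1}$ and $c_1$ large, the factor in parentheses is at least $cM/(2k)$. The left side has at most $M$ terms and the lemma follows.
\end{proof}

\subsection{Sums of Legendre symbols}
We use Gallagher's theorem \cite[Theorem 7]{Ga} in the form given in \cite[Lemmas 4.1 and 4.3]{MV}. There is an absolute $c>0$ for which the following holds whenever $\exp(\sqrt{\log x})\lqs P\lqs x^c$. At most one primitive character of conductor up to $P$ is exceptional. If it exists then it is real, of conductor $\tilde q$ say, and its $L$-function has a real zero $1-\delta$ with
\begin{equation}\label{delta}
\tilde q^{\,-1/2}(\log \tilde q)^{-2}\ll \delta \ll 1/\log P.
\end{equation}
Put $\eta:=\delta\log P$ in that case and $\eta:=1$ otherwise. Let
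$$
U:=\sum_{x/2<n\lqs x}1, \qquad \widetilde U:=\sum_{x/2<n\lqs x}n^{-\delta}.
$$
Define $\mathcal E(\chi)$ to be $\sum_{x/2<p\lqs x}\chi(p)\log p$, with $U$ subtracted when $\chi$ is trivial and $\widetilde U$ added when $\chi$ is exceptional. Then, summing over all primitive characters of conductor at most $P$,
\begin{equation}\label{gal}
\sum_\chi |\mathcal E(\chi)| \ll \eta\, x\exp\Bigl(-c\,\frac{\log x}{\log P}\Bigr).
\end{equation}

\begin{prop} \label{legendre}
Let $a(n)$ be an absolutely summable sequence and set $b(m):=\sum_{j\gqs 1}a(mj^2)$ for square-free $m$. Suppose that $\sum^\flat|b(m)|^2=1$ and that, for some $Z\gqs 2$,
\begin{equation}\label{tail}
\sum_{n>y}|a(n)|\lqs (Z/y)^{1/4} \qquad \text{for all } y\gqs Z.
\end{equation}
Then for each $\ee=\pm1$ there is a prime $p\equiv \ee \bmod 4$ with $p\lqs Z^{c_2}$ and $\sum_n a(n)\chi_p(n)\neq 0$. Here $c_2$ is an effective absolute constant.
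\end{prop}
\begin{proof}
Let $K$ be a large absolute constant, chosen below. Condition (\ref{tail}) persists when $Z$ is increased. After replacing $Z$ by a bounded power we may therefore assume that it is large in terms of $K$. Put
$$
N:=Z^9,\qquad P:=4N^2,\qquad x:=P^K,
$$
so that (\ref{gal}) applies. For primes $x/2<p\lqs x$ set
$$
F(p):=\sideset{}{^\flat}\sum_{m\lqs N} b(m)\chi_p(m).
$$
As $p>N$, the terms $a(n)$ with $n\lqs N$ enter $F(p)$ with the factor $\chi_p(n)$. Thus (\ref{tail}) gives
\begin{equation}\label{trunc}
\Bigl|\sum_n a(n)\chi_p(n)-F(p)\Bigr|\lqs 2\sum_{n>N}|a(n)|\lqs 2Z^{-2}.
\end{equation}

Consider the second moment
$$
S:=\sum_{x/2<p\lqs x}\bigl(1+\ee\chi_p(-1)\bigr)|F(p)|^2\log p .
$$
For square-free $r\gqs 1$ let $\Sigma(r)$ be the sum of $b(m)\overline{b(n)}$ over the square-free $m,n\lqs N$ with $mn/(m,n)^2=r$. Each of $m$ and $n$ determines the other, so Cauchy's inequality shows that $|\Sigma(r)|\lqs \Sigma(1)\lqs 1$. Expanding the square,
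$$
S=\sideset{}{^\flat}\sum_{r\lqs N^2}\Sigma(r)\sum_{x/2<p\lqs x}\left[\leg rp+\ee\leg{-r}p\right]\log p .
$$
As functions of $p$, the symbols $\leg{\pm r}{p}$ are distinct primitive characters of conductor at most $4r\lqs P$, and only $\leg 1p$ is trivial. If there is an exceptional character, write it as $\leg{\pm\tilde r}{\cdot}$ with $\tilde r\gqs 1$ square-free. By (\ref{gal}),
\begin{equation}\label{slow}
S\gqs U\Sigma(1)-\widetilde U|\Sigma(\tilde r)|-O\bigl(\eta x e^{-cK}\bigr),
\end{equation}
where the middle term is omitted if no character is exceptional. From (\ref{tail}) we also have
\begin{equation}\label{btail}
\sideset{}{^\flat}\sum_{m>Z^2}|b(m)|\lqs Z^{-1/4}\lqs 1/8,
\end{equation}
and in particular $\Sigma(1)\gqs 3/4$.

\vskip 3mm
\noindent
{\bf Case (i).} Suppose that there is no exceptional character, or that $\tilde r>Z^4$. In the second situation every term of $\Sigma(\tilde r)$ has $m>Z^2$ or $n>Z^2$, so $|\Sigma(\tilde r)|\lqs 1/4$ by (\ref{btail}). Since $\widetilde U\lqs U$ and $\eta\ll1$, we get $S\gg x$ from (\ref{slow}) once $K$ is large.

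\vskip 3mm
\noindent
{\bf Case (ii).} Suppose that $\tilde r\lqs Z^4$. For $n>x/2\gqs P$ we have $1-n^{-\delta}\gqs 1-e^{-\eta}\gg\eta$. Hence
$$
U\Sigma(1)-\widetilde U|\Sigma(\tilde r)|\gqs (U-\widetilde U)\Sigma(1)\gg \eta x .
$$
For large $K$ this dominates the error in (\ref{slow}). Also $\eta\gqs\delta\gg Z^{-3}$ by (\ref{delta}), so $S\gg xZ^{-3}$.

\vskip 3mm
In both cases $S\gg xZ^{-3}$. Only primes $p\equiv\ee \bmod 4$ contribute to $S$, and $\sum_{p\lqs x}\log p\ll x$. So one of them has $|F(p)|\gg Z^{-3/2}$. For large $Z$ this exceeds the bound in (\ref{trunc}), and the proposition is proved.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Write $f=\sum_h\alpha_h h$, scaled so that $\sum_h|\alpha_h|^2=1$. Put $w:=s-(k-1)/2$ and $\sigma:=\Re(w)\gqs 3/2$. Then
$$
L(f,\chi_p,s)=\sum_n a(n)\chi_p(n) \qquad\text{for}\qquad a(n):=\lambda_f(n)n^{-w}.
$$
To compute $b(m)$, separate the even and odd powers of $u=\ell^{-w}$ in
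$$
\sum_{j\gqs0}\lambda_h(\ell^j)u^j=\frac{1+u^2+\lambda_h(\ell)u}{(1+u^2)^2-\lambda_h(\ell)^2u^2}.
$$
For square-free $m$ this yields
\begin{equation}\label{bm}
b(m)=m^{-w}\prod_{\ell\mid m}\bigl(1+\ell^{-2w}\bigr)^{-1}\sum_h\alpha_hP_h\lambda_h(m),
\qquad
P_h:=\prod_\ell\frac{1+\ell^{-2w}}{(1+\ell^{-2w})^2-\lambda_h(\ell)^2\ell^{-2w}}.
\end{equation}
Each denominator in $P_h$ has the form $(1-\zeta \ell^{-2w})(1-\bar\zeta \ell^{-2w})$ with $|\zeta|=1$, and $|\ell^{-2w}|\lqs \ell^{-3}$. Therefore both products in (\ref{bm}) have absolute value $\asymp 1$. Lemma \ref{sqfree} with $\beta_h=\alpha_hP_h$ and $M=k^{c_1}$ now gives
$$
\|b\|:=\Bigl(\sideset{}{^\flat}\sum_m|b(m)|^2\Bigr)^{1/2}\gg k^{-1/2}M^{-\sigma}.
$$
On the other hand $\lambda_f(n)\ll k^{1/2}n^{1/4}$, so for $y\gqs M$
$$
\sum_{n>y}|a(n)|\ll k^{1/2}M^{3/2-\sigma}\sum_{n>y}n^{-5/4}\ll kM^{3/2}y^{-1/4}\,\|b\|.
$$
The last constant does not involve $\sigma$. Hence $a(n)/\|b\|$ satisfies the hypotheses of Proposition \ref{legendre} with $Z$ a fixed power of $k$, and the theorem follows.
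\end{proof}

\section{Applications of Theorem \ref{main}} \label{apps}
A collection of cusp forms spans $S_k$ exactly when no nonzero form is orthogonal to all of them. Theorem \ref{main} therefore gives a spanning set whenever we have kernels for the twisted $L$-values.

\subsection{Products of Eisenstein series}
For $l\gqs3$ and $p\equiv(-1)^l \bmod 4$ let
$$
G_{l,p}(z):=\tfrac12L(1-l,\chi_p)+\sum_{n=1}^\infty\sigma_{l,p}(n)q^n, \qquad \sigma_{l,p}(n):=\sum_{e\mid n}\chi_p(e)e^{l-1}.
$$
This is a nonzero multiple of the Eisenstein series of weight $l$ and character $\chi_p$ attached to the cusp $\infty$ of $\G_0(p)$. Let $\mathcal G_{l,p}\in S_k$ be the cuspidal part of the trace of $G_{l,p}G_{k-l,p}$ down to level one. Traces of this kind appear in \cite{KZ,NX,Ni}.

\begin{cor}
For each $l$ with $3\lqs l\lqs k/2-1$, the forms $\mathcal G_{l,p}$ with $p\equiv(-1)^l \bmod 4$ and $p\lqs k^C$ span $S_k$.
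\end{cor}
\begin{proof}
We unfold $G_{k-l,p}$ by Rankin's method, as in \cite[\S 5]{Za}. For $h\in\mathcal B_k$ this gives
$$
\s{h}{\mathcal G_{l,p}}=c_p\sum_{n=1}^\infty\frac{a_h(n)\sigma_{l,p}(n)}{n^{k-1}}=c_p\,\frac{L(h,k-1)L(h,\chi_p,k-l)}{L(k-l,\chi_p)},
$$
where the series converges absolutely and $c_p\neq0$ is independent of $h$. Suppose that $\sum\alpha_hh$ is orthogonal to all our forms. Theorem \ref{main} with $s=k-l$ shows that $\sum\alpha_hL(h,k-1)h=0$. The Euler products $L(h,k-1)$ are nonzero, so every $\alpha_h$ vanishes.
\end{proof}

\subsection{Twisted Cohen kernels}
Let $j(\gamma,z)$ be the usual factor of automorphy and suppose that $1<\Re(s)<k/2-1$. Diamantis and O'Sullivan show in \cite[\S 5]{DO} that, for real $\mu$, the series $\sum_{\gamma\in\G}(\gamma z+\mu)^{-s}j(\gamma,z)^{-k}$ converges to an element of $S_k$. They also show that its inner product with $f$ is
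$$
\frac{(2\pi)^s\,\G(k-1)}{e^{\pi i s/2}\,\G(s)(4\pi)^{k-1}}\sum_{n=1}^\infty\frac{\overline{a_f(n)}\,e^{2\pi in\mu}}{n^{k-s}} .
$$

\begin{cor}
For $1<\Re(s)<k/2-1$ and $\ee=\pm1$, the series
$$
\sum_{a \bmod p}\chi_p(a)\sum_{\gamma\in\G}\frac1{(\gamma z+a/p)^s\,j(\gamma,z)^k}
$$
with $p\equiv\ee \bmod 4$ and $p\lqs k^C$ span $S_k$.
\end{cor}
\begin{proof}
Summing over $a$ produces a Gauss sum. The inner product with $f$ is then a nonzero multiple of $L(\bar f,\chi_p,k-s)$, where $\bar f:=\sum\overline{a_f(n)}q^n\in S_k$. Now apply Theorem \ref{main}.
\end{proof}

\section{Hecke operators of prime index modulo $2$} \label{mod2}

\subsection{The Hecke algebra}
The discriminant function reduces modulo $2$ to $\Delta=\sum_{n\gqs1 \text{ odd}}q^{n^2}\in\F_2[[q]]$. Let $\mathcal F$ be the span of its odd powers. Then $\mathcal F=\mathcal F_1\oplus\mathcal F_3\oplus\mathcal F_5\oplus\mathcal F_7$, where $\mathcal F_i$ is spanned by the $\Delta^n$ with $n\equiv i \bmod 8$. Equivalently, $\mathcal F_i$ consists of the elements supported on exponents congruent to $i$. For odd primes $\ell$ the operators
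\begin{equation}\label{tl}
T_\ell:\ \sum a(n)q^n\longmapsto\sum\bigl(a(\ell n)+a(n/\ell)\bigr)q^n
\end{equation}
act on $\mathcal F$. Let $A$ be the completed algebra that they generate. We need three results.
\begin{enumerate}
\item \cite{NS2} The algebra $A$ is the power series ring $\F_2[[T_3,T_5]]$.
\item \cite{NS1} An element of $\mathcal F$ of degree at most $n$ in $\Delta$ is killed by every product of at least $\frac32\sqrt n$ operators $T_\ell$.
\item \cite{Be1} Let $G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $2$ and $\infty$. There is a continuous representation $\rho:G\to\mathrm{SL}_2(A)$ with $\tr\rho(\mathrm{Frob}_\ell)=T_\ell$ for every odd prime $\ell$.
\end{enumerate}

Let $B:=\F_2[[T_3^2,T_5^2]]$ be the ring of squares in $A$ and $\m$ its maximal ideal. For odd $n$ the usual operator $T_n\in A$ maps $\mathcal F_i$ to $\mathcal F_{ni}$. The four summands of
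$$
A=B\oplus T_3B\oplus T_5B\oplus T_3T_5B
$$
multiply the index $i$ by $1$, $3$, $5$ and $7$ respectively. So for $\nu\in\{3,5\}$ and $n\equiv\nu \bmod 8$ we may write
\begin{equation}\label{un}
T_n=T_\nu u_n \qquad\text{with}\qquad u_n\in B.
\end{equation}

\subsection{A coset of traces}
The next result says that the image of $\rho$ is large. It is in the spirit of Bella\"iche's study of such images in \cite{Be2}, but we prove it by a direct calculation.

\begin{prop} \label{coset}
There is an element $J\in\m^7\setminus\m^8$ with the following property. For each $\nu\in\{3,5\}$, the closure of $\{u_p: p\equiv\nu \bmod 8 \text{ prime}\}$ in $B$ contains a coset of the ideal $JB$.
\end{prop}

For $2\times2$ matrices over $A$ put $[\xi,\eta]:=\xi\eta+\eta\xi$. In characteristic $2$, the Cayley-Hamilton identity and its polarization read
\begin{equation}\label{ch}
\xi^2=\tr(\xi)\xi+\det\xi,\qquad [\xi,\eta]=\tr(\xi)\eta+\tr(\eta)\xi+\tr(\xi\eta)+\tr(\xi)\tr(\eta).
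\end{equation}
For invertible $g$ and $h$ we also have
\begin{equation}\label{comm}
ghg^{-1}h^{-1}=1+[g,h]\,g^{-1}h^{-1}.
\end{equation}

Let $G_1$ be the kernel of $G\to\mathrm{Gal}(\Q(\zeta_8)/\Q)=(\Z/8\Z)^\times$, which is the Frattini subgroup of $G$. Let $a$ and $c$ be the images under $\rho$ of a Frobenius element at $3$ and of a complex conjugation. These two elements generate $G/G_1$, so $a$ and $c$ generate $\rho(G)$ topologically. From $c^2=1$ we get $\tr c=0$. Put
$$
b:=ca,\qquad x:=\tr a=T_3,\qquad y:=\tr b .
$$
The matrix $b$ comes from the class $5 \bmod 8$, so $y\in T_5B$ by (\ref{un}) and the Chebotarev density theorem. The trace of any word in $a$ and $c$ is a polynomial in $x$ and $y$. Hence $T_5$ lies in the closure of $\F_2[x,y]$, which forces $y/T_5$ to be a unit of $B$. It follows that $B=\F_2[[X,Y]]$ for $X:=x^2$ and $Y:=y^2$. Define
$$
\alpha:=xa=1+a^2,\qquad \beta:=yb=1+b^2,\qquad \omega:=[\alpha,\beta],\qquad E:=XY(X+Y).
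$$
We have $\tr(ab)=xy+\tr(ba^{-1})=xy$, so $\tr(\alpha\beta)=XY$. Then (\ref{ch}) gives
\begin{equation}\label{rel}
\alpha^2=X(\alpha+1),\qquad \beta^2=Y(\beta+1),\qquad \omega=Y\alpha+X\beta,\qquad \det\omega=\omega^2=E.
\end{equation}
Consequently the matrices
$$
\xi=\xi_0+\xi_1\alpha+\xi_2\beta+\xi_3\alpha\beta \qquad (\xi_i\in B)
$$
form a ring $R$. With (\ref{rel}) we compute
\begin{align}
\tr\xi&=X\xi_1+Y\xi_2+XY\xi_3, & \tr(\omega\xi)&=E\xi_3, \label{tr1}\\
\tr(a\xi)/x&=\xi_0+X\xi_1+Y\xi_2+(XY+Y)\xi_3, & \tr(b\xi)/y&=\xi_0+X\xi_1+Y\xi_2+(XY+X)\xi_3, \label{tr2}\\
[\alpha,\xi]&=\xi_2\omega+X\xi_3(\alpha\beta+Y\alpha+Y), & [\beta,\xi]&=\xi_1\omega+Y\xi_3(\alpha\beta+X\beta+X). \label{br}
\end{align}
These formulas hold for all $\xi_i\in A$. So (\ref{tr1}) and (\ref{br}) show that $1,\alpha,\beta,\alpha\beta$ are linearly independent over $A$. Therefore
$$
R/\m R=\F_2[\alpha,\beta]/(\alpha^2,\beta^2)
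$$
is commutative, and $\xi$ is a unit of $R$ exactly when $\xi_0\notin\m$. Also $\det\xi=\xi^2+\tr(\xi)\xi$ lies in $B$ and is congruent to $\xi_0^2$ modulo $\m$.

The set $H:=\rho(G_1)\cap R$ is a group, because $h^{-1}=h+\tr h$. It contains $a^2$ and $b^2$. Call a nonzero $\mu\in EB$ {\it admissible} if $H$ contains an element
\begin{equation}\label{adm}
1+\mu\xi \qquad\text{with}\qquad \xi\in R,\quad \xi\equiv\alpha\beta \bmod \m R.
\end{equation}
This congruence is unaffected when $\xi$ is multiplied on either side by a unit of $R$. Since (\ref{adm}) has determinant $1$,
\begin{equation}\label{trxi}
\tr\xi=\mu\det\xi\in E\m .
\end{equation}

\begin{lemma} \label{steps}
\begin{enumerate}
\item The element $E(X+Y)$ is admissible.
\item If $\mu$ is admissible then so are $X\mu$ and $Y\mu$.
\item If $\mu$ is admissible then $H$ contains $1+E\mu\eta$ for some unit $\eta$ of $R$.
\end{enumerate}
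\end{lemma}
\begin{proof}
By (\ref{comm}), the group commutator of $a^2$ and $b^2$ is $h_0=1+\omega\tau\in H$, where $\tau:=a^{-2}b^{-2}$. We have $\tr h_0=\det(1+h_0)=E$, and so $h_0^2=1+Eh_0$.

(i) The matrix $\gamma:=xyc=xyb(a+x)=\beta(\alpha+X)$ lies in $R$, has trace $0$ and is congruent to $\alpha\beta$. By (\ref{tr1}),
$$
\tr(\gamma h_0)=\tr(\omega\tau\gamma)=E\epsilon \qquad\text{with}\qquad \epsilon\in1+\m .
$$
Hence $g:=ch_0^2$ has trace $E\tr(ch_0)=E^2\epsilon/(xy)$, and
$$
g^2=1+\tr(g)g=1+E(X+Y)\,\epsilon\gamma h_0^2 .
$$
Squares in $G$ belong to $G_1$, so $g^2$ is an element of $H$ of the form (\ref{adm}).

(ii) Let $h=1+\mu\xi$ be as in (\ref{adm}). Comparing (\ref{tr1}) and (\ref{trxi}) shows that $X\mid\xi_2$ and $Y\mid\xi_1$. Since $\omega\in\m R$, formula (\ref{br}) gives $[\alpha,\xi]=X\xi'$ with $\xi'\equiv\alpha\beta \bmod \m R$. The group commutator of $a^2$ and $h$ is then $1+X\mu\,\xi'a^{-2}h^{-1}$, so $X\mu$ is admissible. Using $b^2$ in place of $a^2$ gives $Y\mu$.

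(iii) With the same $h$, (\ref{ch}) gives
$$
[\xi,h_0]=\tr(\xi)h_0+E\xi+\tr(\xi)+\tr(\omega\tau\xi)+E\tr(\xi).
$$
Here $\tr\xi\in E\m$ by (\ref{trxi}) and $\tr(\omega\tau\xi)\in E(1+\m)$ by (\ref{tr1}). So $[\xi,h_0]$ is $E$ times an element congruent to $1+\alpha\beta$, which is a unit. By (\ref{comm}), the group commutator of $h$ and $h_0$ has the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coset}]
Set $J:=E^2(X+Y)=X^2Y^2(X+Y)^3$. By Lemma \ref{steps}, for every monomial $M$ in $X$ and $Y$ there is an element $h_M=1+JM\eta_M\in H$ with $\eta_M$ a unit of $R$. For $g\in aH$ put $u(g):=\tr(g)/x\in B$. By (\ref{tr2}) we have $\tr(g\eta_M)/x\in1+\m$. Therefore
\begin{equation}\label{move}
u(gh_M)\equiv u(g)+JM \mod J\m^{\deg M+1}.
\end{equation}
Let $v\in1+JB$. We claim that for every $n\gqs0$ some $g\in aH$ has $u(g)\equiv v \bmod J\m^n$. For $n=0$ take $g=a$. To pass from $n$ to $n+1$, use (\ref{move}) to remove the monomials of degree $n$ in $(u(g)-v)/J$ one at a time.

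The elements of $aH$ come from the class $3 \bmod 8$ in $G$, where the Frobenius elements of the primes $p\equiv3 \bmod 8$ are dense. So $1+JB$ lies in the closure of the corresponding $u_p$. For $\nu=5$, the same argument with $b$ and $y$ in place of $a$ and $x$ gives the coset $(y/T_5)(1+JB)=y/T_5+JB$.
\end{proof}

\section{The central periods} \label{central}

\subsection{Forms of half-integral weight modulo $2$}
Put $\kappa:=k/2$ and let $\nu$ be as in Theorem \ref{center}. Let $S^+$ be Kohnen's plus space of cusp forms of weight $\kappa+1/2$ for $\G_0(4)$. For odd primes $\ell$, the operator $T(\ell^2)$ replaces the coefficient $c(n)$ by
\begin{equation}\label{tl2}
c(\ell^2n)+\leg{(-1)^\kappa n}{\ell}\ell^{\kappa-1}c(n)+\ell^{2\kappa-1}c(n/\ell^2).
\end{equation}
By \cite{Ko}, $S^+$ has a basis with rational coefficients. It also has a basis $g_h=\sum c_h(n)q^n$, indexed by $h\in\mathcal B_k$, with real algebraic coefficients and $T(\ell^2)g_h=a_h(\ell)g_h$. For fundamental discriminants $D$ with $(-1)^\kappa D>0$, Kohnen and Zagier \cite[Theorem 1]{KZ} prove
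\begin{equation}\label{kz}
\frac{c_h(|D|)^2}{\s{g_h}{g_h}}=\frac{(\kappa-1)!}{\pi^\kappa}\,|D|^{\kappa-1/2}\,\frac{L(h,\chi_D,\kappa)}{\s hh}.
\end{equation}
For $g=\sum c(n)q^n$ write $g^{(\nu)}:=\sum_{n\equiv\nu \bmod 8}c(n)q^n$.

\begin{lemma} \label{inj}
The map $g\mapsto g^{(\nu)}$ is injective on $S^+$.
\end{lemma}
\begin{proof}
Its kernel is stable under the operators (\ref{tl2}), since $\ell^2\equiv1 \bmod 8$. If the kernel is nonzero then, by strong multiplicity one, it contains some $g_h$. By (\ref{kz}), $L(h,\chi_D,\kappa)$ then vanishes for every $D\equiv5 \bmod 8$ of sign $(-1)^\kappa$. These $\chi_D$ are the quadratic characters with certain prescribed components at $2$ and $\infty$, and all the twists have root number $+1$. By \cite[Theorem B]{FH}, such a family contains infinitely many twists with nonzero central value. This is a contradiction.
\end{proof}

Extend scalars on the rational forms in $S^+$ to $\Q_2$. Let $\mathcal L$ be the set of $g$ in the resulting space with $g^{(\nu)}\in\Z_2[[q]]$.

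\begin{lemma} \label{reduce}
The $\Z_2$-module $\mathcal L$ is free of rank $d$ and stable under the $T(\ell^2)$. Reducing $g^{(\nu)}$ modulo $2$ embeds $\mathcal L/2\mathcal L$ in $\mathcal F_\nu$. The image consists of polynomials in $\Delta$ of degree at most $4k+4$, and $T(\ell^2)$ acts on it as $T_\ell^2$.
\end{lemma}
\begin{proof}
Let $\theta:=\sum_{n\in\Z}q^{n^2}$ and $F:=\sum_{n\gqs 1\text{ odd}}\sigma_1(n)q^n$. Every form of weight $\kappa+1/2$ for $\G_0(4)$ is a combination of the $\theta^iF^j$ with $i+4j=k+1$; see \cite{Ko}. Put
$$
\psi:=\sum_{n\gqs1\text{ odd}}q^{n^2},\qquad U:=\theta(q^4),\qquad V:=\theta(q^{16}),\qquad W:=\psi(q^4).
$$
Then $\theta(\pm q)=U\pm2\psi$ and $U=V+2W$. Jacobi's formulas for sums of four squares and of four odd squares give
$$
F=\frac{\theta(q)^4-\theta(-q)^4}{16}=U^3\psi+4U\psi^3,\qquad \psi^4=F(q^4)=V^3W+4VW^3 .
$$
So every $g$ in our space is a $\Q_2$-linear combination of the series
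$$
\phi_{r+4j}:=\psi^rW^jV^{k+1-r-j}\qquad(0\lqs r\lqs3,\quad 0\lqs j\lqs k+1-r).
$$
The series $\phi_n$ has integer coefficients and leading term $q^n$. It is supported on exponents congruent to $n$ modulo $8$, and it reduces to $\Delta^n$ modulo $2$. It follows that $g^{(\nu)}$ is a combination of the $\phi_n$ with $n\equiv\nu \bmod 8$ and $n\lqs4k+4$. By triangularity, $g\in\mathcal L$ exactly when the coefficients of this combination lie in $\Z_2$.

Together with Lemma \ref{inj}, this proves the statements about the rank, the embedding and the degree. Stability is clear from (\ref{tl2}). Finally, applying (\ref{tl}) twice gives the coefficient $a(\ell^2n)+a(n)$ when $\ell\nmid n$ and $a(\ell^2n)+a(n/\ell^2)$ when $\ell\mid n$. This is (\ref{tl2}) modulo $2$.
\end{proof}

Let $\T\subseteq\mathrm{End}(\mathcal L)$ be the $\Z_2$-algebra generated by $T(9)$ and $T(25)$. For $n\equiv\nu \bmod 8$ let $\mathbf c_n\in\mathcal L^*:=\mathrm{Hom}(\mathcal L,\Z_2)$ be the map taking the $n$th coefficient. Put $n_0:=\lceil\frac32\sqrt{k+1}\,\rceil$.

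\begin{prop} \label{cyclic}
The map $v\mapsto\mathbf c_\nu\circ v$ is an isomorphism from $\T$ to $\mathcal L^*$. Define $v_n\in\T$ by $\mathbf c_n=\mathbf c_\nu\circ v_n$. Then there is a surjective ring homomorphism $B/\m^{n_0}\to\T/2\T$ taking $u_n$ to the class of $v_n$.
\end{prop}
\begin{proof}
By Lemma \ref{reduce}, $B$ acts on $\mathcal L/2\mathcal L$ with the same image as $\T$. By the degree bound in that lemma and the nilpotence theorem (ii) of section \ref{mod2}, the ideal $\m^{n_0}$ acts as zero.

The $n$th coefficient of $f\in\mathcal F$ is the first coefficient of $T_nf=T_\nu u_nf$, which is the $\nu$th coefficient of $u_nf$. Thus
\begin{equation}\label{cn}
\mathbf c_n=\mathbf c_\nu\circ u_n\qquad\text{on }\mathcal L/2\mathcal L .
\end{equation}
The $\mathbf c_n$ separate the points of $\mathcal L/2\mathcal L$, so they span $\mathcal L^*/2\mathcal L^*$. By (\ref{cn}) and Nakayama's lemma, $\mathcal L^*=\mathbf c_\nu\circ\T$. The map is also injective, because $\T$ is commutative and acts faithfully on $\mathcal L^*$.

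In particular $\T/2\T$ acts faithfully on $\mathcal L^*/2\mathcal L^*$, and hence on $\mathcal L/2\mathcal L$. So $\T/2\T$ is the image of $B$, and (\ref{cn}) identifies the image of $u_n$.
\end{proof}

\subsection{Proof of Theorem \ref{center}}
\begin{proof}
Let $p$ run over the primes congruent to $\nu$ modulo $8$. The discriminant $D=(-1)^\kappa p$ has character $\chi_p$. By (\ref{kz}), the dimension we want is the rank of the matrix $\bigl(c_h(p)^2\bigr)_{h,p}$.

Fix an embedding of $\overline\Q$ in $\overline\Q_2$. The $g_h$ form a basis of $\mathcal L\otimes\overline\Q_2$ that diagonalizes $\T$. If $v(h)$ denotes the eigenvalue of $v$ on $g_h$, then $c_h(p)=v_p(h)c_h(\nu)$. No $c_h(\nu)$ is zero, since otherwise all of $\mathcal L^*=\mathbf c_\nu\circ\T$ would vanish on $g_h$. So our rank is that of the $\Z_2$-span of the $v_p^2$ in $\T$. It equals $d-\operatorname{rank}\mathcal N$, where
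$$
\mathcal N:=\bigl\{\lambda\in\mathrm{Hom}(\T,\Z_2):\ \lambda(v_p^2)=0\text{ for all }p\bigr\}.
$$

Let $u+JB$ be the coset in Proposition \ref{coset} and take any $e,e'\in JB$. There are primes $p_1,\dots,p_4$ for which $u_{p_1},\dots,u_{p_4}$ are congruent modulo $\m^{n_0}$ to
$$
u+e+e',\qquad u+e,\qquad u+e',\qquad u
$$
respectively. Let $\tilde u,\tilde e,\tilde e'\in\T$ lift the images of $u,e,e'$ in $\T/2\T$. Elements of $\T$ that agree modulo $2$ have squares that agree modulo $4$. Hence, by Proposition \ref{cyclic},
$$
v_{p_1}^2-v_{p_2}^2-v_{p_3}^2+v_{p_4}^2\equiv(\tilde u+\tilde e+\tilde e')^2-(\tilde u+\tilde e)^2-(\tilde u+\tilde e')^2+\tilde u^2=2\tilde e\tilde e' \mod 4\T .
$$
So $\lambda(\tilde e\tilde e')$ is even for every $\lambda\in\mathcal N$. In other words, the reduction of $\lambda$ modulo $2$, pulled back to $B$, vanishes on $J^2B+\m^{n_0}$.

The module $\mathcal N$ is saturated, so $\mathcal N/2\mathcal N$ embeds in the dual of $\T/2\T$. Therefore
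$$
\operatorname{rank}\mathcal N\lqs\dim_{\F_2}B/(J^2B+\m^{n_0}).
$$
Since $J^2$ has order $14$, each of the $n_0$ graded pieces of this quotient has dimension at most $14$. We conclude that
$$
\operatorname{rank}\mathcal N\lqs14n_0\lqs21\sqrt{k+1}+14\lqs30\sqrt k ,
$$
which proves Theorem \ref{center}.
\end{proof}

\noindent
{\bf Remark.} The argument says nothing about functionals whose reductions vanish on $J^2B$. Showing that $\mathcal N=0$ by this route would seem to require the operators $v_p$ modulo $4$.

\end{document}
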